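# Sharp microellipticity for anisotropic Gabor wave front sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the microelliptic inclusion of Rodino and Wahlberg under much weaker conditions on the symbol. For a complex symbol $a\in G^{m,s}$, the single condition $|a|/(\mu^{m-1-s}\log\mu)\to\infty$ suffices, where $\mu=1+|x|+|\xi|^{1/s}$. Nothing is assumed about the argument of $a$, and its derivatives need only satisfy the symbol estimates. The exponent is optimal in every dimension, and the logarithm is optimal in dimension at least two. The proof uses a multiplier obtained by convex minimisation in place of a parametrix. It also gives a sharp Gårding inequality for symbols with non-convex range.

## 1. Known and new results

Fix $s>0$. For $z=(x,\xi)\in\mathbb R^{2d}$ put $\mu(z)=1+|x|+|\xi|^{1/s}$ and $\delta_\lambda z=(\lambda x,\lambda^s\xi)$. A set is *$s$-conic* if it is invariant under all $\delta_\lambda$, $\lambda>0$. For $0<\rho\le1$, the class $G^{m,s}_\rho$ consists of the smooth complex functions with
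$$|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,\mu^{m-\rho(|\alpha|+s|\beta|)},$$
and $G^{m,s}=G_1^{m,s}$. We write $a^w$ for the Weyl quantization, and
$$[a]_k=\max_{|\alpha|+|\beta|=k}\mu^{|\alpha|+s|\beta|}|\partial_x^\alpha\partial_\xi^\beta a| .$$

Let $\Pi(z)\psi(y)=e^{iy\cdot\xi}\psi(y-x)$ and $V_\psi u(z)=(2\pi)^{-d/2}(u,\Pi(z)\psi)$. Put $V=V_\varphi$, where $\varphi(y)=\pi^{-d/4}e^{-|y|^2/2}$. For $u\in\mathscr S'(\mathbb R^d)$, a point $z_1\neq0$ lies outside $\mathrm{WF}^s(u)$ if $Vu(\delta_\lambda z)=O(\lambda^{-\infty})$ as $\lambda\to\infty$, uniformly for $z$ near $z_1$. This notion does not depend on the window, and $\mathrm{WF}^s(a^wu)\subseteq \mathrm{WF}^s(u)$ [RW1, Propositions 4.2 and 5.1].

### Previous results

Let $\Gamma\subseteq\mathbb R^{2d}\setminus0$ be open and $s$-conic. The question is when
$$\mathrm{WF}^s(u)\cap\Gamma=\mathrm{WF}^s(a^wu)\cap\Gamma\qquad\text{for all }u\in\mathscr S'. \tag{1.1}$$
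Rodino and Wahlberg [RW1, Theorem 6.4] prove (1.1) for $a\in G^{m,s}$ if, at infinity in $\Gamma$,
$$|a|\ge c\mu^{m_1}\ \text{ for some }m_1,\qquad [a]_k\le C_k|a|\ \text{ for all }k. \tag{1.2}$$
Their 2026 paper [RW2] extends microellipticity to $G^{m,s}_\rho$ and, for rational $s$, to filters of non-conic sets, again by a parametrix. An isotropic Sobolev version is in [SW].

A lower bound $|a|\ge c\mu^{m_1}$ alone guarantees (1.2) only when $m_1=m$. The standard parametrix argument in the Weyl–Hörmander calculus [H, Chapters 18 and 22] reaches $m-m_1<(1+s)/2$. It stops there because its expansion parameter is $\mu^{2(m-m_1)-1-s}$. In the local theory, larger losses and logarithmic criteria are known under structural assumptions such as positivity; see for example [Mo, C, N].

### New results

Let $\bar B_r$ be the closed ball of radius $r$ about $0$. Given parameters $t\in(0,1]$ and $\tau\in\mathbb R$, put $S_\lambda(x,\xi)=(\lambda^\tau x,\lambda^{-\tau}\xi)$ and
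$$E_r(z)=z+\delta_{\mu(z)^t}\bar B_r,\qquad Q(z)=z+S_{\mu(z)}\bar B_1,\qquad \Omega_r=\bigcup_{z\in\Omega}E_r(z).$$
The neighbourhoods $\Omega_r$ are equivalent to those in [RW2], and $t=1$ is the conic scale. The set $Q(z)$ is a single cell of the uncertainty principle. Fix $r_s>0$ so small that $\mu\asymp\mu(z)$ on $E_{6r_s}(z)$, uniformly in $z$.

**Theorem 1.** Let $a\in G_\rho^{m,s}$, $0<\rho\le t\le1$, $-\rho s<\tau<\rho$ and $0<r\le r_s$. Let $\Omega\subseteq\mathbb R^{2d}$ be any set. Suppose that, as $z\to\infty$ in $\Omega_{4r}$,
$$|a|\ge c\mu^{m_1}\quad\text{for some }c>0,\ m_1\in\mathbb R, \tag{H0}$$
$$\mu^{-ts}|\partial_xa|+\mu^{-t}|\partial_\xi a|=o\big(|a|/\log\mu\big), \tag{H1}$$
$$\sup_{Q(z)}\big(\mu^{2\tau}|\partial_x^2a|+|\partial_x\partial_\xi a|+\mu^{-2\tau}|\partial_\xi^2a|\big)=o(|a(z)|). \tag{H2}$$
Then there is $C$ such that, for $p\in\{2,\infty\}$, all $u\in\mathscr S'$, all $N$ and all $z\in\Omega$,
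$$\mu(z)^{m_1}\|Vu\|_{L^p(E_r(z))}\le C\|V(a^wu)\|_{L^2(E_{4r}(z))}+C_{u,N}\,\mu(z)^{-N}. \tag{1.3}$$
In particular, if (H0)–(H2) hold with $t=1$ at infinity in an open $s$-conic set $\Gamma$, then (1.1) holds.

**Corollary 2.** Each of the following conditions, imposed at infinity in $\Gamma$, implies (1.1).

1. $a\in G^{m,s}$ and $|a|/(\mu^{m-1-s}\log\mu)\to\infty$.
2. $a\in G^{m,s}_\rho$ with $\rho<1$, and $|a|/\mu^{m-\rho(1+s)}\to\infty$.
3. $a\in G^{m,s}$ satisfies (H0) for some $m_1$, and
$$[a]_1=o\Big(\frac{\mu^{1+s}}{\log\mu}|a|\Big),\qquad [a]_2=o(\mu^{1+s}|a|),\qquad [a]_3=O(\mu^{1+s}|a|).$$

Part 3 contains [RW1, Theorem 6.4]. It keeps three of the infinitely many derivative conditions in (1.2), and relaxes each by essentially the factor $\mu^{1+s}$. Part 1 doubles the loss that the parametrix argument allows.

For example, take $s=2$ and $a=|\xi|^2-|x|^4+i|x|^2\in G^{4,2}$. On $|\xi|=|x|^2$ we have $[a]_1\asymp\mu^2|a|$ at infinity, so (1.2) fails there for every $m_1$. But $|a|\gtrsim\mu^2$ at infinity, so $a^w$ preserves $\mathrm{WF}^2$ by part 1.

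The values of $a$ need not lie in a half-plane. Suppose $a_0\in G^{m,s}$ omits an open sector about the negative real axis, however thin. Then part 1 applies to $a_0+a_1$ for every positive elliptic $a_1\in G^{m_1,s}$ with $m-1-s<m_1\le m$.

**Theorem 3 (sharpness).** Let $s>0$, $t=1$ and $\Gamma=\mathbb R^{2d}\setminus0$. In each of the following cases there are $m$ and $a\in G^{m,s}$ which have the stated properties at infinity and for which (1.1) fails.

* (a) $d\ge1$, and $|a|\ge c\mu^{m-1-s}$.
* (b) $d\ge2$, and $|a|\ge M\mu^{m-1-s}\log\mu$ with $M$ arbitrarily large. Moreover (H0) and (H2) hold, and (H1) holds with $O$ in place of $o$.
* (c) $d\ge2$, (H0) and (H1) hold, and (H2) holds with $O$ in place of $o$.
* (d) $d\ge1$, and (H1) and (H2) hold.

I do not claim that the logarithm is needed when $d=1$.

The mechanism is simplest in the following inequality, which to my knowledge is also new. The usual sharp Gårding inequality gives it with $\inf|a|$ replaced by the distance from $0$ to the *convex hull* of the range of $a$.

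**Theorem 4.** Let $a\in C^\infty(\mathbb R^{2d};\mathbb C)$ have bounded derivatives of all orders $\ge2$. Then
$$\|a^wu\|_{L^2}\ge\Big(\inf|a|-C_d\max_{2\le|\gamma|\le2d+3}\|\partial^\gamma a\|_\infty\Big)\|u\|_{L^2},\qquad u\in\mathscr S .$$
Consequently, if $p$ is bounded with all its derivatives, there is $C$ such that
$$\|(p^w(x,hD)-\zeta)^{-1}\|\le\big(\operatorname{dist}(\zeta,p(\mathbb R^{2d}))-Ch\big)^{-1}$$
whenever $0<h\le1$ and the distance exceeds $Ch$.

**Sources of ideas.** Multiplier estimates through coherent states come from the theory of local solvability [L, D]. Weights of variable order are standard in logarithmic criteria for hypoellipticity [Mo, C]. The new ingredient is the multiplier: it is the phase of $a$, evaluated at a proximal point of $|a|$ in the sense of Moreau [Mr].

## 2. Coherent states

We write $\langle z\rangle=(1+|z|^2)^{1/2}$, and $|A''|$ for the Hilbert–Schmidt norm of the Hessian of $A$.

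Let $\phi,\psi\in\mathscr S$ with $\|\psi\|_{L^2}=1$. Then $V_\psi$ is an $L^2$ isometry, and the inversion formula [G, Chapter 11] gives
$$V_\phi u(z)=V_\phi V_\psi^*V_\psi u(z)=(2\pi)^{-d}\int(\Pi(w)\psi,\Pi(z)\phi)\,V_\psi u(w)\,dw,\qquad u\in\mathscr S'. \tag{2.1}$$

**Lemma 5.** Suppose $|\partial^\gamma p(Z)|\le C_\gamma\langle Z\rangle^{M_0}$ for all $\gamma$, where $M_0\ge0$. For $M\ge0$, $L\in\mathbb N$ and $u\in\mathscr S'$,
$$|V(p^wu)(z)|\le C_{L,M}\Big(\max_{|\gamma|\le L}\sup_Z\frac{|\partial^\gamma p(Z)|}{\langle Z-z\rangle^{M}}\Big)\big(\langle\cdot\rangle^{M-L}*|Vu|\big)(z). \tag{2.2}$$
If $|Vu|\lesssim\langle\cdot\rangle^k$ with $k\ge0$, then for every $N\ge0$
$$|V(p^wu)(z)|\le C_N\langle z\rangle^{k+M_0}\langle\operatorname{dist}(z,\operatorname{supp}p)\rangle^{-N}, \tag{2.3}$$
where $C_N$ depends on $p$ only through $M_0$ and the $C_\gamma$.

*Proof.* The formula for the cross-Wigner function of two Gaussians gives, with $J(x,\xi)=(\xi,-x)$,
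$$|(p^w\Pi(w)\varphi,\Pi(z)\varphi)|=\pi^{-d}\Big|\int p(Z)\,e^{-|Z-(z+w)/2|^2}e^{iZ\cdot J(w-z)}\,dZ\Big|.$$
Integrate by parts $L$ times when $|z-w|\ge1$, and use $\langle Z-z\rangle\lesssim\langle Z-\frac{z+w}2\rangle\langle z-w\rangle$. Inserting the result in the inversion formula for $u$ gives (2.2). For (2.3), take $M=M_0+N$ and $L>M+k+2d$. ∎

Put $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$ and
$$\mathcal B(f,g)=\tfrac12\sum_j(\partial_{x_j}f-i\partial_{\xi_j}f)(\partial_{x_j}g+i\partial_{\xi_j}g)=\tfrac12\big(\nabla f\cdot\nabla g-i\{f,g\}\big).$$
Then $|\mathcal B(f,g)|\le|\nabla f||\nabla g|$. The next identity is a form of the first-order Wick composition formula; compare [L, §2.4].

**Lemma 6.** Let $A$ be smooth, let $\ell_z(Z)=A(z)+\nabla A(z)\cdot(Z-z)$, and let $F=Vu$ with $u\in\mathscr S'$. For $\Theta\in C_c^1(\mathbb R^{2d})$,
$$\int\Theta(z)\,V(\ell_z^wu)(z)\,\overline{F(z)}\,dz=\int\big(\Theta A-\mathcal B(A,\Theta)-\tfrac12\Theta\Delta A\big)|F|^2\,dz. \tag{2.4}$$

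*Proof.* Put $P_j(z)=V((y_j-x_j)u)(z)$, where $y$ is the variable of $u$. Differentiating $F$ gives $\partial_{x_j}F=P_j$ and $\partial_{\xi_j}F=-iP_j-ix_jF$. Hence
$$P_j\bar F=\tfrac12(\partial_{x_j}+i\partial_{\xi_j})|F|^2.$$
Since $(D_j-\xi_j)\Pi(z)\varphi=i(y_j-x_j)\Pi(z)\varphi$, we also have $V((D_j-\xi_j)u)(z)=-iP_j$. Therefore
$$V(\ell_z^wu)(z)\overline{F(z)}=A|F|^2+\mathcal B(A,|F|^2).$$
Multiply by $\Theta$ and integrate by parts. ∎

## 3. Proof of Theorem 4

By homogeneity it suffices to prove $\|a^wu\|\ge(\inf|a|-C_d)\|u\|$ when the derivatives of orders $2,\dots,2d+3$ are bounded by $1/(2d)$. Then $|a''|\le1$. We may assume $\inf|a|\ge1$.

Write $a=\varrho e^{i\phi}$ with $\varrho=|a|$ and $\phi$ smooth and real. Put $v=\nabla\phi$. Differentiating twice gives
$$\varrho''=\operatorname{Re}(e^{-i\phi}a'')+\varrho\,v\otimes v.$$
The map $w\mapsto z=w+\frac12\nabla\varrho(w)$ therefore has derivative $\frac12(P+\varrho\,v\otimes v)$, where $P$ is symmetric and $I\le P\le3I$. It is the gradient of a uniformly convex function, hence a diffeomorphism of $\mathbb R^{2d}$.

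Define $b(z)=e^{i\phi(w)}$. Below, $\varrho$, $v$ and $P$ are evaluated at $w$. Since
$$(P+\varrho\,v\otimes v)^{-1}v=\frac{P^{-1}v}{1+\varrho\,v\cdot P^{-1}v},$$
we have $|\nabla b(z)|\le2|v|/(1+\varrho|v|^2/3)$. Thus $|\nabla b(z)|\le2$ and $\varrho|v|\,|\nabla b(z)|\le6$.

Let $y=z-w=\frac12\nabla\varrho(w)$. Taylor's formula at $w$ gives
$$\operatorname{Re}(\bar ba)(z)\ge\varrho+\nabla\varrho\cdot y-\tfrac12|y|^2=\varrho+\tfrac32|y|^2,\qquad|\nabla a(z)|\le\varrho|v|+3|y|.$$
It follows that
$$\operatorname{Re}(\bar ba)-|\nabla b||\nabla a|\ge\varrho+\tfrac32|y|^2-6|y|-6\ge\inf|a|-12. \tag{3.1}$$

Let $u\in\mathscr S$ and $F=Vu$. Because $F$ is a Schwartz function, (2.4) holds with $A=a$ and $\Theta=\bar b$. By (2.2) with $M=2$ and $L=2d+3$,
$$|V((a-\ell_z)^wu)(z)|\le C_d\,(\langle\cdot\rangle^{-2d-1}*|F|)(z).$$
Together with (3.1) and Young's inequality, this yields
$$\|a^wu\|\,\|u\|\ge\operatorname{Re}\int\bar b\,V(a^wu)\bar F\ge(\inf|a|-C_d)\|u\|^2 .$$

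For the last assertion, $p^w(x,hD)-\zeta$ is unitarily equivalent to $a^w$ with $a=p(\sqrt h\,\cdot)-\zeta$. Apply the inequality to $a$ and to $\bar a$. ∎

## 4. A multiplier for symbols of variable size

In Theorem 1 the second derivatives are small only in comparison with the local size of the symbol. This requires a more flexible construction.

**Lemma 7.** For integers $n,K\ge1$ there are $R,C_0\ge1$ and $\eta,c_0>0$ with the following property. Let $\mathcal E\subset\mathbb R^n$ be compact and convex. Let $A$ be a complex $C^2$ function near $\mathcal E$, and let $\kappa:\mathcal E\to(0,\infty)$. Suppose that on $\mathcal E$
$$\kappa(w)\le\kappa(z)(1+|z-w|/R)^K,\qquad\kappa\le|A|,\qquad|A''|\le\eta\kappa .$$
Put
$$\mathcal E'=\Big\{z:\operatorname{dist}(z,\mathbb R^n\setminus\mathcal E)>C_0\big(\max_{\mathcal E}|A|/\min_{\mathcal E}\kappa\big)^{1/(K+2)}\Big\}.$$
Then there is $b\in C^\infty(\mathcal E')$ with $|b|\le1$ such that $f=\operatorname{Re}(\bar bA)$ satisfies
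$$f\ge c_0\kappa,\qquad|\operatorname{Re}(\bar b\nabla A)|\le C_0f,\qquad|\nabla b||\nabla A|\le\tfrac12f. \tag{4.1}$$

*Proof.* It suffices to prove the lemma with $R=1$ and with some constant $C_2(n,K)\ge1$ in place of $\frac12$. Indeed, take $R^2=2C_2$, divide $\eta$ by $R^2$, and apply that version to $A(R\,\cdot)$ and $\kappa(R\,\cdot)$. Scaling back multiplies $|\nabla b||\nabla A|$ by $R^{-2}$, and we replace $C_0$ by $RC_0$.

So let $R=1$. Put $p=K+2$, $\theta=3^{-K}5^{-p/2}$ and $\eta=2^{-K}\theta$. The function $\kappa$ is continuous, and
$$|A''(w)|\le\theta\kappa(z)\langle w-z\rangle^K,\qquad z,w\in\mathcal E. \tag{4.2}$$

*Step 1: a convex minimisation problem.* For $z\in\mathcal E$ and $\omega\in\mathbb C$ with $|\omega|=1$, define on $\mathcal E$
$$H_{z,\omega}(w)=\operatorname{Re}(\bar\omega A(w))+\theta\kappa(z)\langle w-z\rangle^p,\qquad H_z(w)=|A(w)|+\theta\kappa(z)\langle w-z\rangle^p.$$
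The Hessian of $\langle y\rangle^p$ is at least $p\langle y\rangle^KI$. By (4.2), each $H_{z,\omega}$ is strictly convex. So is $H_z=\max_\omega H_{z,\omega}$, since the maximum is attained.

Thus $H_z$ has a unique minimiser $w_z\in\mathcal E$. By uniqueness and compactness, $w_z$ depends continuously on $z$. Put
$$e(z)=H_z(w_z),\qquad\omega_z=A(w_z)/|A(w_z)|.$$
Since $A$ has no zeros on $\mathcal E$, the map $z\mapsto\omega_z$ is continuous.

Considering the cases $|w_z-z|\le2$ and $|w_z-z|\ge2$ separately, we get
$$e(z)\ge3^{-K}\kappa(z)=5^{p/2}\theta\kappa(z). \tag{4.3}$$
Comparison with $w=z$ gives
$$\theta\kappa(z)\langle w_z-z\rangle^p\le e(z)\le2|A(z)|. \tag{4.4}$$
If $y,z\in\mathcal E$ and $|y-z|\le1$, then $H_y\asymp H_z$, and so $e(y)\asymp e(z)$. All constants here and below depend only on $n$ and $K$.

*Step 2: supporting directions.* Fix $z\in\mathcal E'$ and let $|y-z|\le1$. If $C_0$ is large, (4.4) shows that $w_y$ is an interior point of $\mathcal E$. Hence $\nabla H_y(w_y)=0$.

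We have $\nabla|A|(w_y)=\operatorname{Re}(\bar\omega_y\nabla A(w_y))$. So $w_y$ is also a critical point of the convex function $H_{y,\omega_y}$. It is therefore a minimiser of that function, with value $e(y)$. Evaluating at $z$ and using (4.3),
$$\operatorname{Re}(\bar\omega_yA(z))\ge e(y)-2^{p/2}\theta\kappa(y)\ge\tfrac12e(y)\ge c\,e(z). \tag{4.5}$$

The critical point equation gives $|\operatorname{Re}(\bar\omega_y\nabla A(w_y))|\le p\theta\kappa(y)\langle w_y-y\rangle^{K+1}$. Integrate (4.2), with centre $y$, along the segment from $w_y$ to $z$. With (4.4) this gives
$$|\operatorname{Re}(\bar\omega_y\nabla A(z))|\le C\kappa(y)\langle w_y-y\rangle^{K+1}\le C_1e(z). \tag{4.6}$$

*Step 3: the directions vary slowly where $\nabla A$ is large.* We claim that
$$|\omega_y-\omega_z|\,|\nabla A(z)|\le4\sqrt n\,C_1e(z),\qquad|y-z|\le1. \tag{4.7}$$
Choose a component $v=\partial_jA(z)$ with $|v|\ge n^{-1/2}|\nabla A(z)|$. If $|v|\le2C_1e(z)$, the claim is immediate.

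Otherwise the set $\{\omega:|\omega|=1,\ |\operatorname{Re}(\bar\omega v)|\le C_1e(z)\}$ consists of two disjoint closed arcs, each of diameter $2C_1e(z)/|v|$. By (4.6), it contains $\omega_y$ for every $y$ in the ball $|y-z|\le1$. This ball is connected and $\omega_y$ is continuous, so all these values lie in the same arc. This proves (4.7).

*Step 4: smoothing.* Take $\phi\ge0$ smooth, supported in the unit ball, with integral $1$. Put $b(z)=\int\omega_y\phi(z-y)\,dy$. Then $|b|\le1$.

By (4.5) and (4.3), $f\ge c\,e\ge c_0\kappa$. By (4.6), $|\operatorname{Re}(\bar b\nabla A)|\le Cf$. Finally
$$\nabla b(z)=\int(\omega_y-\omega_z)\nabla\phi(z-y)\,dy,$$
so (4.7) gives $|\nabla b||\nabla A|\le C_2f$. ∎

## 5. The local estimate

In this section $A$, $v$ and $z_*$ range over a family, each member of which carries a parameter $\lambda\ge2$. All estimates are uniform over the family, and $o(\cdot)$ refers to $\lambda\to\infty$.

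**Proposition 8.** Fix $0<\epsilon\le\min(\sigma_1,\sigma_2)$ and $0<q<q'$. Put
$$\mathcal E_q=z_*+\{(\lambda^{\sigma_1}x,\lambda^{\sigma_2}\xi):(x,\xi)\in\bar B_q\}.$$
Suppose $\|\partial^\gamma A\|_\infty\le C_\gamma\lambda^{m-\epsilon|\gamma|}$ for all $\gamma$, and set
$$T=(\log\lambda)\big(\lambda^{-\sigma_2}|\partial_xA|+\lambda^{-\sigma_1}|\partial_\xi A|\big).$$
Assume that for some $c>0$, uniformly for $z\in\mathcal E_{q'}$,
$$|A(z)|\ge c\lambda^{m_1},\qquad T(z)=o(|A(z)|),\qquad\sup_{z+\bar B_c}|A''|=o(|A(z)|). \tag{5.1}$$
Let $v\in\mathscr S'$ satisfy $|Vv(w)|\lesssim\lambda^k\langle w-z_*\rangle^k$ for a fixed $k$. Then
$$\lambda^{m_1}\|Vv\|_{L^2(\mathcal E_q)}\le C\|V(A^wv)\|_{L^2(\mathcal E_{q'})}+O(\lambda^{-\infty}),$$
with $C$ independent of $v$.

*Proof.* Write $\mathcal E=\mathcal E_{q'}$, $F=Vv$ and $G=V(A^wv)$. Fix $q<q_1<q_2<q'$ and a large number $N$. The terms $o(1)$ and the constants in $O(\cdot)$ may depend on $N$. The letter $k'$ denotes exponents that do not depend on $N$. It suffices to treat $\lambda$ large, depending on $N$.

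*Step 1: the weight $\kappa$.* Fix an integer $K\ge2$ with $m-\epsilon(K+1)<m_1$. Every derivative of $A$ of order at least $K+1$ is then $o(\lambda^{m_1})$ on all of $\mathbb R^{2d}$.

Let $w\in\mathcal E$. By (5.1), the Taylor polynomial of $A''$ at $w$ of degree $K-2$ is $o(|A(w)|)$ on $w+\bar B_c$. Norms on a finite-dimensional space are equivalent, so its coefficients are $o(|A(w)|)$ too. Taylor's formula now gives, for each $\gamma$ with $|\gamma|\ge2$,
$$|\partial^\gamma A(z)|\le o(1)\,|A(w)|(1+|z-w|)^{K-1},\qquad z\in\mathbb R^{2d},\ w\in\mathcal E.$$
We also have $T(z)\le T(w)+2\lambda^{-\epsilon}(\log\lambda)|\nabla A(z)-\nabla A(w)|$. Hence
$$T(z)\le o(1)\,|A(w)|(1+|z-w|)^K .$$

Take $R$ from Lemma 7, with $n=2d$, and define
$$\kappa(z)=\min_{w\in\mathcal E}|A(w)|(1+|z-w|/R)^K.$$
On $\mathcal E$ we then have $\kappa(z)\le\kappa(w)(1+|z-w|/R)^K$, and
$$c\lambda^{m_1}\le\kappa\le|A|,\qquad T=o(\kappa),\qquad\partial^\gamma A=o(\kappa)\quad(|\gamma|\ge2). \tag{5.2}$$

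So Lemma 7 applies for large $\lambda$. The boundary layer that it excludes has width $O(\lambda^{(m-m_1)/(K+2)})=o(\lambda^\epsilon)$. The distance from $\mathcal E_{q_2}$ to the complement of $\mathcal E$ is at least $(q'-q_2)\lambda^\epsilon$. We therefore obtain $b$ and $f$ satisfying (4.1) near $\mathcal E_{q_2}$.

*Step 2: reduction to the affine part.* Let $g(z)=e^{-|z|^2/8}$, and let $\ell_z$ be as in Lemma 6. We claim that for $z\in\mathcal E$
$$|G(z)-V(\ell_z^wv)(z)|\le o(1)\,\kappa(z)\,(g*|F|)(z)+O(\lambda^{-N}). \tag{5.3}$$

Expand $A$ about $z$, with a remainder of order $J$. For a monomial $p(Z)=Z^\gamma$, translation covariance of the Weyl calculus gives
$$V\big(p(\cdot-z)^wv\big)(z)=V_{p^w\varphi}v(z).$$
The window $p^w\varphi$ is a polynomial times $\varphi$. So the kernel in (2.1) is bounded by a polynomial in $|z-w|$ times $e^{-|z-w|^2/4}$, and $|V_{p^w\varphi}v|\le C_\gamma\,g*|F|$. By (5.2), the terms with $2\le|\gamma|<J$ are bounded by the first term on the right of (5.3).

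Every derivative of the remainder is $O(\lambda^{m-\epsilon J}\langle Z-z\rangle^J)$. By (2.2) with $M=J$ and $L$ large, the remainder contributes $O(\lambda^{k'-\epsilon J})$, with $k'$ independent of $J$. Choosing $J$ large proves (5.3).

*Step 3: positivity.* Choose smooth functions $\psi,\zeta$ with values in $[0,1]$ such that:

* $\psi=0$ on $\bar B_q$, and $\psi=1$ outside $\bar B_{q_1}$;
* $\zeta=1$ on $\bar B_{q_1}$, and $\operatorname{supp}\zeta\subset\bar B_{q_2}$.

Transport them by the affine map defining $\mathcal E_q$, keeping the same names. Put
$$\Phi=N(\log\lambda)\psi,\qquad W=\zeta e^{-\Phi},\qquad I=\int W\kappa|F|^2 .$$
Then
$$\nabla W=-W\nabla\Phi+\lambda^{-N}\nabla\zeta,\qquad|\nabla\Phi|=o(1),\qquad|\{A,\Phi\}|\le C_NT=o(\kappa)\ \text{ on }\mathcal E.$$
By (4.1), on $\mathcal E_{q_2}$,
$$2\operatorname{Re}\big(\bar b\,\mathcal B(A,\Phi)\big)=\operatorname{Re}(\bar b\nabla A)\cdot\nabla\Phi+\operatorname{Im}\big(\bar b\{A,\Phi\}\big)=o(f).$$
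Also $|\mathcal B(A,\bar b)|\le f/2$ and $\Delta A=o(f)$. With $\Theta=\bar bW$, it follows that
$$\operatorname{Re}\big(\Theta A-\mathcal B(A,\Theta)-\tfrac12\Theta\Delta A\big)\ge\big(\tfrac12-o(1)\big)Wf-O(\lambda^{m-N})\mathbf 1_{\mathcal E}.$$
Insert this in (2.4) and use (5.3). We obtain
$$\frac{c_0}3I\le\int W|G||F|+o(1)\iint(W\kappa)(z)\,g(z-w)|F(z)||F(w)|\,dw\,dz+O(\lambda^{k'-N}). \tag{5.4}$$

*Step 4: absorption.* For large $\lambda$ we have $|\Phi(z)-\Phi(w)|\le|z-w|$. We split the double integral according to the position of $w$.

If $w\notin\mathcal E_{q_1}$, then $W(z)\le\lambda^{-N}e^{|z-w|}$. By the polynomial bound on $F$ and the Gaussian decay of $g$, this part is $O(\lambda^{k'-N})$.

If $w\in\mathcal E_{q_1}$, then $\zeta(w)=1$, so $(W\kappa)(z)\le e^{(K+1)|z-w|}(W\kappa)(w)$. Since $2|F(z)||F(w)|\le|F(z)|^2+|F(w)|^2$, this part is at most $CI$. Its coefficient is $o(1)$, so it is absorbed on the left of (5.4).

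Finally,
$$\int W|G||F|\le(c\lambda^{m_1})^{-1/2}\|G\|_{L^2(\mathcal E)}\,I^{1/2}.$$
As $W=1$ on $\mathcal E_q$, we conclude that
$$c\lambda^{m_1}\|F\|_{L^2(\mathcal E_q)}^2\le I\le C\lambda^{-m_1}\|G\|_{L^2(\mathcal E)}^2+O(\lambda^{k'-N}).$$
Here $C$ depends only on $c$ and $c_0$, and $N$ is arbitrary. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1

Let $z_0\in\Omega$. Write $\lambda=\mu(z_0)$ and $E_q=E_q(z_0)$. We may assume that $\lambda$ is large, since bounded $\lambda$ is covered by the last term of (1.3).

*Localisation.* Take $\chi_0\in C_c^\infty$ equal to $1$ on $\bar B_{5r}$ and supported in $\bar B_{6r}$. Put
$$\chi(z)=\chi_0(\delta_{\lambda^{-t}}(z-z_0)),\qquad u_1=(\chi a)^wu .$$
The symbols $\chi a$ and $(1-\chi)a$ satisfy the hypothesis of Lemma 5 uniformly in $z_0$. By (2.3), $Vu_1$ is polynomially bounded uniformly in $z_0$, and
$$Vu_1=V(a^wu)+O(\lambda^{-\infty})\quad\text{on }E_{4r}. \tag{6.1}$$

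*Rescaling.* Let $Uf(y)=\lambda^{\tau d/2}f(\lambda^\tau y)$ and $\tilde\varphi=U^{-1}\varphi$. Put $A=(\chi a)\circ S_\lambda$ and $v=Uu$. Then
$$A^wv=Uu_1,\qquad V(Uf)=(V_{\tilde\varphi}f)\circ S_\lambda.$$
We apply Proposition 8 with
$$\sigma_1=t-\tau,\quad\sigma_2=ts+\tau,\quad\epsilon=\min(\rho-\tau,\rho s+\tau),\quad z_*=S_\lambda^{-1}z_0,\quad q=2r,\quad q'=3r.$$
With these choices $S_\lambda\mathcal E_q=E_q$.

The bounds on $\partial^\gamma A$ hold because $\mu\asymp\lambda$ on $\operatorname{supp}\chi$ and $\rho\le t$. For a small fixed $c$ and $Z\in\mathcal E_{3r}$, we have $S_\lambda(Z+\bar B_c)\subset Q(S_\lambda Z)\cap E_{5r}$. So (H0)–(H2) give (5.1). The bound on $Vv$ holds because $u$ is tempered, while $|z_0|$ and each Schwartz seminorm of $\tilde\varphi$ grow at most polynomially in $\lambda$.

Since $S_\lambda$ preserves measure, we obtain
$$\lambda^{m_1}\|V_{\tilde\varphi}u\|_{L^2(E_{2r})}\le C\|V_{\tilde\varphi}u_1\|_{L^2(E_{3r})}+O(\lambda^{-\infty}). \tag{6.2}$$

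*Change of window.* Let $\{\phi,\psi\}=\{\varphi,\tilde\varphi\}$. The operator $V_\phi V_\psi^*$ is a contraction from $L^2$ to $L^2$, and from $L^2$ to $L^\infty$. With $z-w=(x,\xi)$, a Gaussian integral bounds its kernel by
$$\exp\Big(-\frac{|x|^2}{2(1+\lambda^{2\tau})}-\frac{|\xi|^2}{2(1+\lambda^{-2\tau})}\Big)\le\exp\big(-\tfrac14\lambda^{2\epsilon'}|\delta_{\lambda^{-t}}(z-w)|^2\big),$$
where $\epsilon'=\min(t,ts,\sigma_1,\sigma_2)>0$.

Let $r_1<r_2$ be fixed, and split the integral in (2.1) into $w\in E_{r_2}$ and $w\notin E_{r_2}$. If $|V_\psi f(w)|\lesssim\lambda^k\langle w\rangle^k$ for some $k$, we get
$$\|V_\phi f\|_{L^p(E_{r_1})}\le\|V_\psi f\|_{L^2(E_{r_2})}+O(\lambda^{-\infty}),\qquad p=2,\infty.$$
Use this for $f=u$, $\psi=\tilde\varphi$ with radii $r<2r$, and for $f=u_1$, $\psi=\varphi$ with radii $3r<4r$. Together with (6.1) and (6.2), this proves (1.3).

*The conic statement.* Let $t=1$ and $z_1\in\Gamma\setminus\mathrm{WF}^s(a^wu)$, normalised so that $\mu(z_1)=2$. Take $\Omega=\{\delta_\lambda z_1:\lambda\ge1\}$. Since $\mu(\delta_\lambda z_1)=1+\lambda$,
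$$\delta_\lambda(z_1+\bar B_r)\subset E_r(\delta_\lambda z_1),\qquad E_{4r}(\delta_\lambda z_1)\subset\delta_\lambda(z_1+\bar B_{Cr}).$$
For small $r$, the set $\Omega_{4r}$ lies in $\Gamma$ and $V(a^wu)$ decays rapidly on it. Then (1.3) with $p=\infty$ gives $z_1\notin\mathrm{WF}^s(u)$. The opposite inclusion in (1.1) is [RW1, Proposition 5.1]. ∎

### Proof of Corollary 2

Take $t=1$ and $\tau=\rho(1-s)/2$, with $\rho=1$ in parts 1 and 3. For large $z$ we have $\mu\asymp\mu(z)$ on $Q(z)$.

*Parts 1 and 2.* Condition (H0) is clear. The symbol estimates bound the left side of (H2) by $C\mu^{m-\rho(1+s)}$, and the left side of (H1) by $C(\mu^{m-s-\rho}+\mu^{m-1-\rho s})$. If $\rho=1$, all three exponents equal $m-1-s$, which proves part 1. If $\rho<1$, the last two are strictly smaller than $m-\rho(1+s)$, which proves part 2.

*Part 3.* Condition (H1) is the assumption on $[a]_1$. The conclusion is local in $\Gamma$, so we may work in a smaller cone, where $Q(z)\subset\Gamma$ for large $z$.

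Put $\Lambda=\mu(z)^{1+s}$, $A(Z)=a(z+S_{\mu(z)}Z)$ and $M=\max_{\bar B_1}|A|$. On $\bar B_1$, $|\nabla^kA|$ is comparable to $\Lambda^{-k/2}[a]_k$ at the corresponding point. Hence
$$|\nabla A(0)|=o(\Lambda^{1/2})|A(0)|,\qquad|A''(0)|=o(1)|A(0)|,\qquad\max_{\bar B_1}|\nabla^3A|\le C\Lambda^{-1/2}M.$$
Taylor's formula gives $M\le o(\Lambda^{1/2})|A(0)|+C\Lambda^{-1/2}M$, so $M=o(\Lambda^{1/2})|A(0)|$. Therefore
$$\max_{\bar B_1}|A''|\le|A''(0)|+C\Lambda^{-1/2}M=o(|A(0)|),$$
which is (H2). ∎

## 7. Proof of Theorem 3

Recall that $\mathrm{WF}^s(u)=\emptyset$ if and only if $u\in\mathscr S$ [RW1, §4].

Let $\nu>0$ be smooth on $\mathbb R^{2d}\setminus0$ with $\nu\circ\delta_\lambda=\lambda\nu$. Such a function can be prescribed arbitrarily on the unit sphere. Let $\mathcal L$ be smooth and real, with $\mathcal L=\log\nu$ for $|z|\ge1$. Then $\mathcal L=\log\mu+O(1)$, and $[\mathcal L]_k=O(1)$ for $k\ge1$.

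**(a)** Take $a=x_1\xi_1+i/2\in G^{1+s,s}$. Then $|a|\ge\frac12$, and $a^w=x_1D_1$ annihilates $u=1\notin\mathscr S$.

**(b)** Let $z_1=(e_2,0)$, and choose $\nu=x_2$ in an $s$-conic neighbourhood of $z_1$. Put
$$a=x_2\xi_1+2iM\mathcal L\in G^{1+s,s}.$$
Then $|a|\ge M\log\mu$ at infinity. With $\tau=(1-s)/2$, the left sides of (H1) and (H2) are bounded. So $a$ has the stated properties.

Let $\mathcal C=\{x:|x|<2x_2,\ x_2>1\}$ and
$$u(x)=\mathbf 1_{\mathcal C}(x)\,x_2^{\,2Mx_1/x_2}.$$
This function is nonnegative and polynomially bounded. Also $u(\lambda e_2+y)\to1$ locally uniformly in $y$ as $\lambda\to\infty$. Hence $Vu(\lambda e_2,0)\ge c>0$ for large $\lambda$, and $z_1\in\mathrm{WF}^s(u)$.

Let $l\in C^\infty(\mathbb R)$ vanish on $(-\infty,\frac12]$ and equal $\log$ on $[1,\infty)$. Put $a_0=x_2\xi_1+2iMl(x_2)$. In $\mathcal C$,
$$a_0^wu=x_2D_1u+2iM(\log x_2)u=0.$$
Using a compactly supported window, we see that $z_1\notin\mathrm{WF}^s(a_0^wu)$.

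The symbol $a-a_0$ vanishes for large $|z|$ in an $s$-conic neighbourhood of $z_1$. By (2.3), $z_1\notin\mathrm{WF}^s((a-a_0)^wu)$. Thus $z_1\notin\mathrm{WF}^s(a^wu)$, and (1.1) fails.

**(c)** Let $H=x_1^2+\xi_1^2$ and $a=(H-i)(H-1)-1$. This is a polynomial, so $a\in G^{m,s}$ for some $m$. Its imaginary part vanishes only where $H=1$, and there $a=-1$. Hence $|a|\asymp(1+H)^2$, and
$$\sup_{z+\bar B_1}|\partial^\gamma a|\le C_\gamma|a(z)|\quad\text{for all }\gamma.$$
So (H0) and (H1) hold, and (H2) holds with $\tau=0$ and with $O$ in place of $o$.

The Weyl symbol of $(H^w)^2$ is $H^2-1$. Therefore $a^w=(H^w-i)(H^w-1)$. This operator annihilates $e^{-x_1^2/2}$, which is not in $\mathscr S(\mathbb R^d)$ when $d\ge2$.

**(d)** Take $a=e^{-\mathcal L^2}$. At infinity, $[a]_k\le C_k(\log\mu)^k|a|$. As in the proof of Corollary 2, part 3, this gives (H1) and (H2). But $a\in\mathscr S(\mathbb R^{2d})$, so $a^w$ maps $\mathscr S'$ into $\mathscr S$, and (1.1) fails. ∎
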